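# TMD Evolution of the Sivers Asymmetry: Exact Solutions for the Qiu-Sterman Function from SIDIS to Drell-Yan and W/Z Boson Production

Claude

*Autonomous unpublished manuscript*

## Abstract

Matching the Sivers asymmetry in semi-inclusive deep inelastic scattering (SIDIS) to Drell-Yan and W/Z production requires the scale dependence of the Qiu-Sterman function $T_F(x,x)$. Its evolution equation is not closed, and in applications it is either truncated or solved numerically from a two-variable model. We treat it analytically in the flavor non-singlet channel, at one loop and large $N_c$. For any smooth input $T_F(x,x)$ we construct an exact solution of the complete twist-three equation, in which $T_F(x,x)$ evolves by itself with the kernel $P_{qq}(z)-\frac{N_c}{2}[1+\delta(1-z)]$. We prove that every regular solution approaches one of these, moment by moment, with an amplitude fixed by the structure function $g_2$. In particular, the $x$-weighted integral of the Sivers moment $f_{1T}^{\perp(1)}$ in SIDIS tends to $-(3\pi/5)d_2$. No other closed kernel is compatible with a nonzero twist-three part of $g_2$. At large $x$, the exponent of the extra suppression is half that of the commonly used diagonal approximation.

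## I. Introduction

The Sivers function [1] is predicted to have opposite signs in SIDIS and in Drell-Yan lepton pair production [2]. The measurements that test this prediction range from $Q^2$ of a few GeV$^2$ up to the W and Z masses, so they can be compared only after QCD evolution. In the Collins-Soper-Sterman (CSS) formalism [3], the Sudakov factor of a transverse momentum dependent (TMD) distribution is spin independent. The spin dependence at small impact parameter is carried by the Qiu-Sterman function $T_F(x,x)$ [4,5].

Sun and Yuan [6] matched a direct integration of the TMD evolution kernel to the CSS formula, and predicted the Drell-Yan and W asymmetries from SIDIS data. One ingredient had to be approximated, because $T_F(x,x)$ mixes with correlators of nonzero gluon momentum. They used the large-$x$ kernel of Braun, Manashov and Pirnay [7], which gives

$$
\frac{T_F(x,x;\mu)}{f_q(x;\mu)}\sim\left[\frac{\alpha_s(\mu)}{\alpha_s(Q_0)}\right]^{2N_c/\beta_0},\qquad \beta_0=\frac{11N_c-2n_f}{3}. \tag{1}
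$$

There has been much progress since then. The one-loop matching was completed [8], and global fits were performed [9,10]. The full one-loop twist-three evolution has been implemented numerically [11] and used in joint fits of $g_2$ and SIDIS data [12]. Its small-$x$ double logarithms have also been studied [13]. Most recently, Chen, Ji, Liu and Vladimirov obtained the matching and the evolution kernel of $T_F(x,x)$ at two loops [14]. They found that the diagonal approximation can overestimate the scale derivative by more than 50%. None of these works provides a closed equation that is consistent with the full evolution.

More is known for $g_2$. Ali, Braun and Hiller (ABH) showed that its twist-three part evolves by itself at large $N_c$ [15]. It corresponds to the lowest level of an integrable Hamiltonian acting on local operators [16,17]. Twist-three wave functions at continuous spin have also been constructed in supersymmetric Yang-Mills theory [18]. The moments of $T_F(x,x)$, however, are not local operators, and no simple relation to the evolution of $g_2$ was expected [19]. The known links are qualitative. Burkardt interpreted the moment $d_2$ as the initial value of the force that produces the Sivers effect [20], and evolution generates $T_F(x,x)$ in a model where it starts from zero [21].

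In this paper we obtain three results, for non-singlet one-loop evolution at large $N_c$. First, we construct exact solutions for all $x$ and all scales, with a freely chosen diagonal. Second, we prove that they attract all other regular solutions, which relates the Sivers function to $g_2$ without free parameters. Third, we derive sign and comparison bounds that hold at finite scales.

Sec. II collects the known results that we use. The exact solutions are derived in Sec. III, and the convergence is proved in Sec. IV. Sec. V applies them to Drell-Yan and W/Z production, and Sec. VI concludes.

## II. Theory Review of the Twist-Three Input

### A. Sivers Asymmetry in the CSS Formalism

In impact parameter space, the spin-dependent Drell-Yan structure function is [5,6]

$$
\widetilde W_{UT}^\alpha(Q;b)=\frac{-ib^\alpha}{2}\,e^{-\mathcal S_{pert}(Q,b_*)-\mathcal S^T_{NP}(Q,b)}\sum_q e_q^2\,[\Delta C\otimes T_F^q](z_1;\mu_b)\,[C\otimes f_{\bar q}](z_2;\mu_b), \tag{2}
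$$

where $\mu_b=c_0/b_*$ and $c_0=2e^{-\gamma_E}$. For W/Z production, $e_q^2$ is replaced by the electroweak couplings. Through one loop, $\Delta C$ acts only on the diagonal $T_F(x,x)$ at this scale [8,14].

We consider non-singlet combinations such as $u-d$, which is the dominant Sivers function at large $N_c$ [22]. Let $a$ and $c$ be the two quark momentum fractions, so that the gluon carries $a-c$. From the symmetric and antisymmetric correlators of Ref. [23] we form

$$
S(a,c)=-F_{FT}(a,c)-G_{FT}(a,c),\qquad \tau(x)\equiv S(x,x)=\frac{T_F(x,x)}{2\pi M}. \tag{3}
$$

The support is $|a|,|c|,|a-c|\le1$. At leading order $f_{1T}^{\perp(1)}=\pm\pi\tau$, with the upper sign for Drell-Yan and the lower for SIDIS.

### B. Twist-Three Evolution

We use the evolution variable

$$
t=\frac{N_c}{\beta_0}\ln\frac{\alpha_s(Q_0)}{\alpha_s(\mu)}, \tag{4}
$$

and write $\bar\alpha=1-\alpha$ for any fraction $\alpha$. At large $N_c$ the one-loop Hamiltonian is $N_c(\widehat{\mathcal H}_{12}+\widehat{\mathcal H}_{23}-2\mathcal H^+_{12}-\frac32)$, see Eqs. (37,38) of Ref. [7]. In momentum space it gives $\partial_tS=\mathcal LS$, with

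$$
\begin{aligned}
\mathcal LS={}&\int_0^1\frac{d\alpha}{\alpha}\Big[S\big(\tfrac a{\bar\alpha},c\big)+S\big(a,\tfrac c{\bar\alpha}\big)+\bar\alpha S\big(\tfrac{a-\alpha c}{\bar\alpha},c\big)+\bar\alpha S\big(a,\tfrac{c-\alpha a}{\bar\alpha}\big)-4S(a,c)\Big]\\
&+2\int_0^1d\beta\,\bar\beta\int_0^1\frac{du}{u}\,S\Big(\frac{a-\beta c}{\bar\beta u},c\Big)+\frac32S(a,c).
\end{aligned} \tag{5}
$$

Integrating against a test function shows that $e^{17t/6}S$ evolves like the density of a random process. Its jumps and their rates are

$$
\begin{array}{ll}
a\to\bar\alpha a\quad\text{or}\quad c\to\bar\alpha c, & \bar\alpha\,d\alpha/\alpha\ \text{ each},\\
a\to\bar\alpha a+\alpha c\quad\text{or}\quad c\to\bar\alpha c+\alpha a,\qquad & \bar\alpha^2\,d\alpha/\alpha\ \text{ each},\\
a\to\bar\beta ua+\beta c, & 2\bar\beta^2\,d\beta\,du .
\end{array} \tag{6}
$$

Stochastic interpretations of $SL(2)$ spin chains are known from statistical physics [24]. Here, every jump is a linear map with nonnegative entries that does not increase $\max(|a|,|c|)$. The quark quadrant $a,c\ge0$ is therefore mapped into itself, and so is the antiquark quadrant $a,c\le0$.

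For the diagonal alone, the equation at finite $N_c$ is Eq. (43) of Ref. [7],

$$
\begin{aligned}
\frac{\partial\tau(x)}{\partial\ln\mu^2}=\frac{\alpha_s}{2\pi}\Big\{&-N_c\tau(x)+\int_x^1\frac{d\xi}{\xi}\Big[P_{qq}(z)\tau(\xi)\\
&+\frac{N_c}{2}\Big(\frac{(1+z)S_+(x,\xi)-(1+z^2)\tau(\xi)}{1-z}-S_-(x,\xi)\Big)\\
&+\frac{(1-2z)S_+(x,x-\xi)-S_-(x,x-\xi)}{2N_c}\Big]\Big\}.
\end{aligned} \tag{7}
$$

Here $z=x/\xi$, $S_\pm(a,c)=\frac12[S(a,c)\pm S(c,a)]$, and $P_{qq}=C_F\big(\frac{1+z^2}{1-z}\big)_+$. Setting $a=c$ in Eq. (5) reproduces its large-$N_c$ limit. The diagonal approximation keeps only the first line.

### C. The Structure Function $g_2$

Let $\bar g_T=\bar g_2$ denote the part of $g_T$ beyond the Wandzura-Wilczek term. For massless quarks, Eqs. (17) and (31) of Ref. [23] read

$$
g_{1T}^{(1)}=xg_T+\mathrm P\!\!\int dx'\,\frac{(F_{FT}-G_{FT})(x,x')}{x-x'},\qquad
g_T=g_1+\frac{dg_{1T}^{(1)}}{dx}-2\,\mathrm P\!\!\int dx'\,\frac{G_{FT}(x,x')}{(x-x')^2}.
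$$

We multiply the second relation by $p(x)=x^{n-1}\theta(x)$ with real $n>2$, integrate by parts, and insert the first. The result is

$$
n\,\bar g_n=\int da\,dc\;S\,\Psi_n,\qquad \bar g_n\equiv\int_0^1dx\,x^{n-1}\bar g_T(x), \tag{8}
$$

$$
\Psi_n(a,c)=\frac{p(a)-p(c)-(a-c)p'(c)}{(a-c)^2}=\int_0^1ds\,\bar s\,p''(sa+\bar sc). \tag{9}
$$

The ABH result [15,17] states that, for every $S$, the function $\bar g_T$ obeys a DGLAP-type equation at large $N_c$. The regions $x>0$ and $x<0$ evolve separately, and

$$
\bar g_n(t)=e^{-E_nt}\,\bar g_n(0),\qquad E_n=h_{n-1}+h_n-\tfrac12,\qquad h_n=\psi(n+1)+\gamma_E. \tag{10}
$$

Equivalently, $\Psi_n(a,c)$ and $\Psi_n(-a,-c)$ are eigenfunctions of the transpose $\mathcal L^T$, with eigenvalue $-E_n$. As an example, Eq. (6) gives

$$
\mathcal L^Ta=-\tfrac{49}{12}a+\tfrac12c,\qquad \mathcal L^Tc=\tfrac13a-\tfrac{11}{3}c. \tag{11}
$$

Thus $\Psi_4=a+2c$ has the eigenvalue $-41/12=-E_4$, which also confirms the order of the arguments in Eq. (3).

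## III. Exact Solutions of the Evolution Equation

### A. An Invariant Profile

The eigenfunctions of $\mathcal L^T$ determine certain integrals of $S$, but they do not give its value on the diagonal. For that we need solutions of Eq. (5) itself. They follow from one identity. Define

$$
R(a,c)=a\,c\,(1-a)\quad\text{for }0<a,c<1,\qquad R=0\quad\text{otherwise}, \tag{12}
$$

and an operator that only rescales the two arguments together,

$$
\mathcal DS=\int_0^1dz\,\frac{(1+z)S(a/z,c/z)-2S(a,c)}{1-z}+\frac12S(a,c). \tag{13}
$$

We will show that

$$
\mathcal LR=\mathcal DR. \tag{14}
$$

Both sides vanish outside the unit square, since the jumps and the rescalings map the square into itself. Inside it, we write $-\mathcal LR/R=I_1+\dots+I_5-\frac32$, following the order of the terms in Eq. (5). Each of the first four terms takes one subtraction. The integrals, evaluated in the Appendix, are

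$$
\begin{aligned}
&I_1=1+\ln\frac a{\bar a},\qquad I_2=\ln\frac c{\bar c},\qquad I_4=\frac ac\,\alpha_c-\ln\alpha_c,\\
&I_3+I_5=-\ln\alpha_a+\frac{\bar c\,\alpha_a}{a\bar a}\Big(2a-1+\frac{\bar c\,\alpha_a}{2}\Big).
\end{aligned} \tag{15}
$$

Here $(\alpha_a,\alpha_c)=(\bar a/\bar c,\;c/a)$ for $a>c$, and $(a/c,\;\bar c/\bar a)$ for $a<c$. With $m=\max(a,c)$, the sum in both cases is

$$
-\frac{\mathcal LR}{R}=2\ln\frac m{\bar m}-\frac12+\frac{\bar m}{m\bar a}\Big(3a-1+\frac{a\bar m}{2m}\Big). \tag{16}
$$

For the right-hand side of Eq. (14), we have $R(a/z,c/z)=ac(z-a)/z^3$ when $z>m$. The range $z<m$ contributes only through the subtraction. Dividing out $1-z$, we obtain

$$
-\frac{\mathcal DR}{R}=\frac1{\bar a}\int_m^1dz\Big[-\frac{2\bar a}{z}+\frac{2a-1}{z^2}+\frac a{z^3}\Big]-2\ln\bar m-\frac12 . \tag{17}
$$

Performing the integral gives Eq. (16), and Eq. (14) is proved.

### B. Closed Equation for the Qiu-Sterman Function

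Let $\tau(x)=x^2\phi(x)$, where $\phi$ is any twice continuously differentiable function on $(0,1]$ with $\phi(1)=\phi'(1)=0$. We superpose rescaled copies of $R$:

$$
S[\tau](a,c)=\int_0^1d\xi\,\xi^3\phi''(\xi)\,R\Big(\frac a\xi,\frac c\xi\Big)=
\begin{cases}
ac\,\phi(a), & a\ge c>0,\\
ac\,[\phi(c)+(a-c)\phi'(c)], & c\ge a>0 .
\end{cases} \tag{18}
$$

The diagonal of $S[\tau]$ is $\tau$. The antiquark quadrant is filled in the same way, using $(a,c)\to(-a,-c)$, and $S[\tau]=0$ for $ac<0$.

Both $\mathcal L$ and $\mathcal D$ commute with rescalings, and so does the map $\tau\to S[\tau]$. Eq. (14) therefore gives $\mathcal LS[\tau]=\mathcal DS[\tau]=S[\mathcal D\tau]$. It follows that $S[\tau]$ solves the complete equation (5) whenever $\partial_t\tau=\mathcal D\tau$. In the usual notation, this condition is

$$
\frac{\partial T_F(x,x)}{\partial\ln\mu^2}=\frac{\alpha_s}{2\pi}\int_x^1\frac{d\xi}{\xi}\,P_T\Big(\frac x\xi\Big)T_F(\xi,\xi), \tag{19}
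$$

$$
P_T(z)=\frac{N_c}{2}\Big[\frac{z(1+z)}{(1-z)_+}+\frac12\delta(1-z)\Big]=P_{qq}(z)-\frac{N_c}{2}\big[1+\delta(1-z)\big], \tag{20}
$$

with $C_F=N_c/2$. This is our first result. The moments evolve as

$$
\tau_n\equiv\int_0^1dx\,x^{n-2}\tau(x),\qquad \tau_n(t)=e^{-E_nt}\,\tau_n(0). \tag{21}
$$

Thus $T_F(x,x)/x$ obeys the same equation as $\bar g_2(x)$.

### C. Comparison with the Diagonal Approximation

We can check Eq. (20) by inserting Eq. (18) into the published equation (7). The last line of that equation vanishes. For $\xi>x$,

$$
S_-(x,\xi)=-\tfrac12z\bar z\,\xi^3\phi'(\xi),\qquad S_+(x,\xi)=z\,\tau(\xi)+S_-(x,\xi).
$$

The second line then gives

$$
\frac{N_c}{2}\int_x^1\frac{d\xi}{\xi}\big[-\tau(\xi)-x^2\xi\,\phi'(\xi)\big]=\frac{N_c}{2}\Big[\tau(x)-\int_x^1\frac{d\xi}{\xi}\,\tau(\xi)\Big], \tag{22}
$$

in agreement with Eq. (20).

This also shows why the diagonal approximation fails, even as $x\to1$. The integration range shrinks like $1-x$, but $\phi'/\phi$ grows like $1/(1-x)$. The omitted term survives, and it cancels half of $-N_c\tau(x)$. For the exact solutions, the exponent $2N_c/\beta_0$ in Eq. (1) is replaced by $N_c/\beta_0$.

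The check did not use the large-$N_c$ limit. With $C_F=4/3$, the last form of Eq. (20) therefore gives the exact one-loop slope at $Q_0$ for the input (18). In an expansion in $t$ and $1/N_c^2$, it first departs from the full non-singlet evolution of that input at order $t^2/N_c^2$.

## IV. General Initial Conditions and the Relation to $g_2$

We now allow an arbitrary input, of either sign and with support in all sectors. Fix a real $n>2$, and define

$$
U(a,c)=\int_0^\infty d\rho\,\rho^{n-2}S(\rho a,\rho c). \tag{23}
$$

This function also obeys Eq. (5), and $U(1,1)=\tau_n$. It is homogeneous of degree $1-n$, so it is determined by its values on the square contour $\Sigma$ where $\max(|a|,|c|)=1$. We call a solution regular if the integral (23) converges and is Hölder continuous on $\Sigma$. The subtracted integrals in Eq. (5) then exist at every point.

We will prove that there is a $\Delta_n>0$ such that every regular solution satisfies

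$$
\tau_n(t)=e^{-E_nt}\left[\frac{2n}{n^2-2E_n}\,\bar g_n(0)+O\big(e^{-\Delta_nt}\big)\right]. \tag{24}
$$

We first compute the coefficient, then prove convergence in the mean, and finally pass to the diagonal. The last two steps adapt standard methods for Markov processes [25].

### A. Moments of the Exact Solutions

For Eq. (18) and $0\le r\le1$, integration by parts gives

$$
U(1,r)=\tau_n\,r,\qquad U(r,1)=\tau_n\,r\,[1+(n+1)\bar r]. \tag{25}
$$

From Eq. (9),

$$
\Psi_n(1,r)+\Psi_n(r,1)=(n-1)\frac{1-r^{n-2}}{\bar r},\qquad \bar r\,\Psi_n(r,1)=n-1-\frac{1-r^{n-1}}{\bar r}.
$$

The integral in Eq. (8) equals $\int_\Sigma U\Psi_n$, taken with respect to arc length. Using $\int_0^1dr\,r(1-r^k)/\bar r=h_{k+1}-1$, we find

$$
n\,\bar g_n=\tau_n\Big[(n-1)(h_{n-1}-1)+(n+1)\Big(\frac{n+1}{2}-h_n\Big)\Big]=\Big(\frac{n^2}{2}-E_n\Big)\tau_n . \tag{26}
$$

The factor is positive for $n>2$, since the integrand is positive. Hence Eq. (24) holds without a remainder for the exact solutions. As a check, the factor vanishes at $n=1$ and $n=2$, in accord with the Burkhardt-Cottingham and Efremov-Leader-Teryaev sum rules.

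### B. Convergence in the Mean

The function $w(a,c)=\Psi_n(a,c)+\Psi_n(-a,-c)$ is continuous and strictly positive on $\Sigma$, by the integral form in Eq. (9). It satisfies $\mathcal L^Tw=-E_nw$. Consequently $e^{E_nt}wU$ evolves by a Markov process on $\Sigma$ that conserves probability. This process follows the direction of $(a,c)$ under the jumps (6), with each path weighted by $e^{(E_n-17/6)t}\,w(\text{end})/w(\text{start})$.

Let $J$ be the arc $\frac18\le a/c\le\frac14$ in the quark quadrant. We show that, from any point of $\Sigma$ with $c=1$ or $a=1$, the density on $J$ after unit time has a uniform positive lower bound.

Call a jump small if it belongs to the first two lines of Eq. (6) and has $\alpha<\epsilon$. All other jumps have a finite total rate, independent of the position. So with a fixed positive probability, exactly two of them occur in unit time, as follows.

1. The first is $a\to\bar\alpha a+\alpha c$ if we start from $c=1$, and $c\to\bar\alpha c+\alpha a$ otherwise, with $\frac34<\alpha<\frac78$. Both fractions then lie in $[\frac12,1]$.
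2. The second is $a\to\bar\alpha a$, with $\frac1{20}<\bar\alpha<\frac34$. The ratio $a/c$ then has a density bounded below on $[\frac1{10},\frac38]$, which contains $J$ in its interior.

The small jumps are independent of these two. The sum of their $\alpha$'s has mean at most $4\epsilon$, so it is at most $8\epsilon$ with probability at least $\frac12$. They then act as linear maps within $O(\epsilon)$ of the identity, and the bound on $J$ survives for small $\epsilon$. On all these paths the weight is bounded below. Starting from $c=-1$ or $a=-1$, the same argument applies to $-J$.

Thus, for some $\delta>0$, the unit-time distribution from any point contains the uniform distribution on $J$ or on $-J$ with weight $\delta$. The two quadrants are never left. The weight outside them therefore decreases at least by the factor $1-\delta$ per unit time. Within one quadrant, the $L^1$ distance between two distributions of equal total weight decreases by the same factor, because the common part on the arc cancels.

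We apply the first statement up to time $t/2$ and the second afterwards. Eq. (25) supplies a stationary distribution in each quadrant, so we obtain

$$
\|V(t)\|_1\le K\,e^{-(E_n+\Delta_n)t},\qquad V\equiv U-e^{-E_nt}U_*, \tag{27}
$$

for some $\Delta_n>0$. Here $U_*$ has the form (25) in each quadrant, and $K$ denotes a constant independent of $t$. By Eq. (10), $e^{E_nt}\int_\Sigma U\Psi_n$ is conserved. Together with Eq. (26), this fixes

$$
U_*(1,1)=\frac{2n}{n^2-2E_n}\,\bar g_n(0). \tag{28}
$$

### C. Convergence at Zero Gluon Momentum

The diagonal is a single point of $\Sigma$, so Eq. (27) is not yet sufficient. Let $v(t)=\max_\Sigma|V|$. We evaluate Eq. (5) at a point where this maximum is reached, and take $V=v$ there without loss of generality.

Every argument of $V$ in Eq. (5) lies on or outside $\Sigma$, where $|V|\le v$ by homogeneity. Each of the four subtracted integrands is therefore nonpositive.

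In the fifth term, homogeneity gives $|V|\le v\min(1,u/|a-\beta c|)$. This term is thus at most

$$
2v\int_0^1d\beta\,\Big[1+\max\Big(0,\ln\frac1{|a-\beta c|}\Big)\Big]\le Kv,
$$

uniformly on $\Sigma$.

We keep one of the four subtracted terms, restricted to $\epsilon<\alpha<\frac12$, and discard the rest. On a side $|c|=1$, we keep the first term if $|a|\ge\frac12$ and the third otherwise. In either case the shifted argument $a'$ satisfies $|a'|\le2$ and $|da'/d\alpha|\ge\frac12$. The integral of $|V(a',c)|/\alpha$ is then at most $K\|V\|_1/\epsilon$, while the subtraction gives $-v\ln(1/2\epsilon)$. On a side $|a|=1$, we use the second or fourth term in the same way. Altogether,

$$
\frac{dv}{dt}\le\Big(K-\ln\frac1{2\epsilon}\Big)v+\frac K\epsilon\,\|V\|_1 , \tag{29}
$$

with $K$ independent of $\epsilon$.

Choose $\epsilon$ so that $\ln(1/2\epsilon)-K>E_n+\Delta_n$. Integrating Eq. (29) with Eq. (27) gives $v=O(e^{-(E_n+\Delta_n)t})$. Since $|V(1,1)|\le v$, this proves Eq. (24).

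### D. Uniqueness of the Closed Kernel

Suppose that the diagonal of a regular solution obeys some DGLAP-type equation at all scales, so that $\tau_n(t)=e^{-\gamma_nt}\tau_n(0)$. If $\bar g_T$ is not identically zero for $x>0$, the analytic function $\bar g_n$ vanishes only at isolated $n$. Eq. (24) then forces $\gamma_n=E_n$, and the kernel must be $P_T$.

Phenomenological studies use $P_{qq}-\eta\,\delta(1-z)$, with $\eta=N_c$ or $\eta=0$ [6,9]. For these kernels,

$$
\gamma_n-E_n=\frac{2\eta}{N_c}-\frac n{n-1}. \tag{30}
$$

No value of $\eta$ makes this vanish for all $n$. Hence none of them describes, at all scales, a solution with nonzero $\bar g_T$.

## V. Sivers Asymmetries in Drell-Yan and W/Z Boson Production

### A. Matching SIDIS to High Scales

Given a non-singlet $T_F(x,x;Q_0)$ from SIDIS, Eq. (18) completes it to a full correlator with no new parameters. The function needed in Eq. (2) is then

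$$
T_F(x,x;\mu_b)=\int\frac{dn}{2\pi i}\,x^{1-n}\left[\frac{\alpha_s(\mu_b)}{\alpha_s(Q_0)}\right]^{N_cE_n/\beta_0}\int_0^1d\xi\,\xi^{n-2}\,T_F(\xi,\xi;Q_0). \tag{31}
$$

This is as easy to evaluate as the approximation in Ref. [6], but it includes the off-diagonal mixing exactly at large $N_c$. Adopting Eq. (18) at $Q_0$ is an assumption about the nucleon, which can be tested against $g_2$ through Eq. (26).

By Eq. (30), the moments of Eq. (31) exceed those of the diagonal approximation by the factor $\exp[t(n-2)/(n-1)]$. Between $Q_0\approx1.5$ GeV and $M_W$, the coupling drops by about a factor of three. With $N_c/\beta_0\approx3/8$ this gives $t\approx0.41$. The factor is then about 1.2 for $n=3$, 1.3 for $n=4$, and 1.5 for large $n$.

These factors apply to the $q_\perp$-weighted asymmetry, which at leading order is proportional to $T_F$ at $\mu=Q$. The change is smaller for the spectrum at low $q_\perp$, where $\mu_b\ll Q$. It has the same direction as the numerical finding of Ref. [14].

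### B. Sign and Bounds at Finite Scales

All rates in Eq. (6) are positive, so the evolution preserves inequalities between correlators. If $S$ has one sign at $Q_0$, then $T_F(x,x)$ keeps that sign at every $x$ and every higher scale. For such an input, collinear evolution cannot imitate or hide the sign change.

More generally, for all $t\ge0$,

$$
S[\tau_1]\le S\le S[\tau_2]\ \text{ at }Q_0\quad\Longrightarrow\quad\tau_1(x;t)\le\tau(x;t)\le\tau_2(x;t), \tag{32}
$$

where the functions $\tau_1(x;t)$ and $\tau_2(x;t)$ solve Eq. (19). Each inequality also holds by itself. In particular, suppose that an input lies within 10% of a nonnegative $S[\tau]$ at every point. Then Eq. (31) remains accurate to 10% at all $x$ and all higher scales.

### C. Short-Distance Limit and $d_2$

For $n=3$ we have $E_3=17/6$. Adding the quark and antiquark forms of Eq. (24), we obtain for $\mu\to\infty$

$$
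\int_0^1dx\,x\,\Big[f_{1T}^{\perp(1)q}+f_{1T}^{\perp(1)\bar q}\Big](x;\mu)\;\simeq\;\pm\frac{3\pi}{5}\,d_2^q(\mu),\qquad d_2^q=3\int_{-1}^1dx\,x^2\,\bar g_T^q(x), \tag{33}
$$

where $q$ is a non-singlet combination with $d_2^q\neq0$. The upper sign is for Drell-Yan and the lower for SIDIS. In the language of Ref. [20], the ratio of the $x$-weighted impulse to the initial force becomes independent of the nucleon wave function.

Eq. (24) also constrains the input to the direct TMD evolution of Ref. [6]. The ratio of the $x^{n-2}$ moments of the Sivers and unpolarized distributions, at fixed $b$, is unchanged by TMD evolution. With leading-order matching, its behavior as $b\to0$ is

$$
\pm\frac{2\pi n}{n^2-2E_n}\,\frac{\bar g_n(c_0/b)}{\int_0^1dx\,x^{n-2}f_q(x;c_0/b)}\;\propto\;\big[\alpha_s(c_0/b)\big]^{\frac{N_c}{\beta_0}\frac n{n-1}} . \tag{34}
$$

Its normalization is set by inclusive scattering alone. A Gaussian input would give a constant ratio instead.

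These limits are approached slowly. By Eq. (11), the moment of $S$ with weight $4a-3c$ decays as $e^{-13t/3}$. Relative to the leading $n=4$ moment, it is suppressed only by $e^{-11t/12}$. A generic input has therefore not relaxed by $t\approx0.4$, and Eqs. (33) and (34) are not precision predictions at present energies. Eqs. (31) and (32) do not rely on this limit.

## VI. Summary and Conclusion

We have constructed exact solutions of the non-singlet twist-three evolution equation at one loop and large $N_c$, for any smooth Qiu-Sterman function. They lead to the closed kernel of Eq. (20), which can replace the diagonal approximation in matching SIDIS to Drell-Yan and W/Z production. We have proved that every regular solution approaches this family, and that the limiting moments of the Sivers function are determined by $g_2$.

Several questions remain open. First, the convergence has not been proved at finite $N_c$ or with three-gluon mixing. Second, Eq. (24) holds for $n>2$ and does not cover the small-$x$ limit studied in Refs. [13,14]. Third, Eq. (18) supplies the off-diagonal values needed by the two-loop matching of Ref. [14], but a consistent treatment at that order also requires the two-loop correction to the profile. Finally, we have not fitted data. A comparison of Eq. (18) with the correlators extracted in Ref. [12] would show how close the nucleon is to this form at low scales.

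## Appendix: Integrals for the Profile

Write $R=q(a)\,c$ with $q(a)=a\bar a$, and let $d=a-c$. In the first four terms of Eq. (5), the shifted argument stays in the unit square for $\alpha$ below $\bar a$, $\bar c$, $\alpha_a$ and $\alpha_c$, respectively. Above this limit $\alpha_{\max}$ only the subtraction remains, and it contributes $-\ln\alpha_{\max}$ to the corresponding $I_k$. Below the limit we use

$$
\begin{aligned}
q(a)-q\Big(\frac a{\bar\alpha}\Big)&=\alpha\Big(\frac{a^2}{\bar\alpha^2}-\frac{a\bar a}{\bar\alpha}\Big), & c-\frac c{\bar\alpha}&=-\frac{\alpha c}{\bar\alpha},\\
q(a)-\bar\alpha\,q\Big(\frac{a-\alpha c}{\bar\alpha}\Big)&=\alpha\Big(\frac{d^2}{\bar\alpha}+c\bar c\Big), & c-\bar\alpha\,\frac{c-\alpha a}{\bar\alpha}&=\alpha a .
\end{aligned} \tag{A1}
$$

Integration with $d\alpha/\alpha$ gives $I_1$, $I_2$ and $I_4$ of Eq. (15), together with

$$
I_3=-\ln\alpha_a+\frac{c\bar c\,\alpha_a-d^2\ln\bar\alpha_a}{a\bar a}. \tag{A2}
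$$

For the fifth term, set $y=(a-\beta c)/\bar\beta$. The integral $\int du\,q(y/u)/u$ over the support equals $(1-y)^2/2$ for $0<y<1$, and vanishes otherwise. Since $1-y=(\bar\beta\bar c-d)/\bar\beta$,

$$
I_5=-\frac1{a\bar a}\int_0^{\alpha_a}d\beta\,\frac{(\bar\beta\bar c-d)^2}{\bar\beta}=\frac{d^2\ln\bar\alpha_a+2d\,\bar c\,\alpha_a-\bar c^{\,2}\alpha_a(1-\alpha_a/2)}{a\bar a}. \tag{A3}
$$

The terms with $\ln\bar\alpha_a$ cancel in $I_3+I_5$, which leaves the expression in Eq. (15).
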